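\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\ep{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Gev{G^{\rm ev}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Decay estimates under the optimal condition on the potential]{Decay estimates for discrete bi-Laplace operators on $\Z$ under the optimal condition on the potential}
\author{Claude}
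\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=\Delta^2+V$ on $\ell^2(\Z)$ with $V$ real. Huang and Yao proved that
$$\|e^{-itH}P_{ac}(H)\|_{\ell^1\to\ell^\infty}\lesssim|t|^{-1/4}$$
if $H$ has no eigenvalue in $(0,16)$ and $|V(n)|\lesssim\la n\ra^{-\beta}$, where $\beta>15$, $19$ or $27$ according to the resonance type at zero. They asked for the minimal decay condition. We prove the estimate, together with sharp estimates for the beam equation, under the single assumption $\sum\la n\ra^3|V(n)|<\infty$. Embedded eigenvalues and all threshold singularities are allowed. The same proof treats $(-\Delta)^m+V$ for every $m\ge2$, with the weight $\la n\ra^{2m-1}$.

The assumption is optimal: the weight cannot be replaced by any $o(|n|^{2m-1})$. For $m=2$ and each of the three resonance types, we construct $V=O(\la n\ra^{-4})$ without embedded eigenvalues for which every polynomial decay rate fails. So the exact range is $\beta>4$ in all three cases.
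\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
A basic question on dispersive estimates is how fast a potential must decay for the perturbed evolution to spread at the free rate. For the discrete Laplacian $(\Delta u)(n)=u(n+1)+u(n-1)-2u(n)$, the free $\ell^1\to\ell^\infty$ rate is $|t|^{-1/3}$ \cite{SK05}. After work of Pelinovsky--Stefanov \cite{PS08} and Cuccagna--Tarulli \cite{CT09}, Egorova, Kopylova and Teschl \cite{EKT15} obtained this rate for $-\Delta+V$ whenever $\sum\la n\ra|V(n)|<\infty$, with or without resonances. Here $\la n\ra=(1+n^2)^{1/2}$.

Much more decay has been required for operators of higher order in one dimension. On the real line, Soffer, Wu and Yao \cite{SWY22} treated the fourth order and Cheng, Huang, Huang and Zheng \cite{CHHZ24} treated all orders. Both works exclude positive eigenvalues and impose a decay rate that depends on the resonance type. Scaling-critical potentials are covered by Erdo\u gan, Goldberg and Green \cite{EGG23} in higher dimensions, under spectral assumptions.

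On the lattice, the relevant equations are
$$i\partial_tu=Hu,\qquad \partial_t^2v+Hv=0,\qquad H=\Delta^2+V.$$
Huang and Yao \cite[Theorem 1.2]{HY25} proved the rate $|t|^{-1/4}$ for $e^{-itH}P_{ac}(H)$, and the rate $|t|^{-1/3}$ for $\cos(t\sqrt H)P_{ac}(H)$ and $\frac{\sin(t\sqrt H)}{t\sqrt H}P_{ac}(H)$. They assume that $H$ has no eigenvalue in $(0,16)$ and that $|V(n)|\lesssim\la n\ra^{-\beta}$, with $\beta>15$, $19$ or $27$ when $0$ is regular, a first kind resonance or a second kind resonance. Their later paper \cite{HY25b} on wave operators keeps the spectral assumption and requires $\beta>17$, $19$ or $27$. To our knowledge these are the best results available. In \cite[Remark 1.3]{HY25} they ask for the minimal decay condition on $V$.

This paper answers that question and removes the spectral assumption. The method does not depend on the order, so we consider
$$H=H_0+V,\qquad H_0=(-\Delta)^m,\qquad m\ge2,$$
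with $V$ real. The spectrum of $H_0$ is $[0,\Lambda]$, where $\Lambda=4^m$. We write $P_{ac}=P_{ac}(H)$, $\|\cdot\|_p$ for the $\ell^p$ norm, and $\|K\|_{1\to\infty}=\sup_{n,l}|K(n,l)|$.

\subsection{Main results}
We first recall the classification of \cite{HY25}. It is needed only to state the counterexamples. Let $\ell^{2,s}=\{u:\la\cdot\ra^su\in\ell^2\}$ and $W_\sigma=\bigcap_{s>\sigma}\ell^{2,-s}$.

\begin{definition}\label{def:types}
Let $m=2$, and consider the nonzero solutions of $H\phi=0$. The point $0$ is regular if none lies in $W_{3/2}$. It is a first kind resonance if one lies in $W_{3/2}$ and none in $W_{1/2}$. It is a second kind resonance if one lies in $W_{1/2}$ and none in $\ell^2$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $m\ge2$ and
\begin{equation}\label{eq:V}
\sum_{n\in\Z}\la n\ra^{2m-1}|V(n)|<\infty.
\end{equation}
Then $H$ has no singular continuous spectrum and finitely many eigenvalues in $[0,\Lambda]$. For $t\ne0$,
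\begin{align}
\|e^{-itH}P_{ac}\|_{1\to\infty}&\lesssim\la t\ra^{-1/(2m)},\label{eq:exp}\\
\|\cos(t\sqrt H)P_{ac}\|_{1\to\infty}&\lesssim\la t\ra^{-1/\max(m,3)},\label{eq:cos}\\
\Big\|\frac{\sin(t\sqrt H)}{t\sqrt H}P_{ac}\Big\|_{1\to\infty}&\lesssim\la t\ra^{-1/m}.\label{eq:sin}
\end{align}
For every such $V$, the three reverse inequalities also hold for large $|t|$.

In particular, for $H=\Delta^2+V$ with $\sum\la n\ra^3|V(n)|<\infty$, the exact rates are $|t|^{-1/4}$, $|t|^{-1/3}$ and $|t|^{-1/2}$.
\end{theorem}

The next two theorems show that \eqref{eq:V} cannot be weakened, either as a moment condition or as a pointwise condition.

\begin{theorem}\label{thm:counter}
Let $m\ge2$, and let $w:\Z\to[0,\infty)$ satisfy $w(n)=o(|n|^{2m-1})$. There is a real $V$ with
$$|V(n)|\lesssim\la n\ra^{-2m},\qquad\sum_nw(n)|V(n)|<\infty,$$
such that the spectrum of $H$ in $(0,\Lambda)$ is purely absolutely continuous and, for every $\alpha>0$,
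\begin{equation}\label{eq:fail}
\limsup_{t\to\infty}t^\alpha\|e^{-itH}P_{ac}\|_{1\to\infty}=\limsup_{t\to\infty}t^\alpha\|\cos(t\sqrt H)P_{ac}\|_{1\to\infty}=\infty.
\end{equation}
If $m=2$, any one of the three types in Definition \ref{def:types} can be prescribed.
\end{theorem}

\begin{theorem}\label{thm:majorant}
Let $m=2$, and let $\rho:[1,\infty)\to(0,\infty)$ be such that $x^4\rho(x)$ is nonincreasing. Then \eqref{eq:exp} holds for every real $V$ with $|V(n)|\le\rho(\la n\ra)$ if and only if $\sum_{n\ge1}n^3\rho(n)<\infty$. This remains true if only operators with no eigenvalue in $(0,16)$ are considered.
\end{theorem}

\begin{remark}\rm
(i) The conditions $\beta>15,19,27$ of \cite{HY25} all become $\beta>4$, and $\beta=4$ fails in each of the three cases. By Theorem \ref{thm:majorant}, decay like $|n|^{-4}(\log|n|)^{-a}$ is sufficient for \eqref{eq:exp} exactly when $a>1$.

(ii) Embedded eigenvalues occur even for finitely supported $V$; see Step 1 in Subsection \ref{sub:counter}. So removing the spectral assumption gives new cases however fast $V$ decays.

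(iii) For $m=2$, \eqref{eq:sin} improves the exponent $1/3$ given for the sine term in \cite{HY25} to $1/2$.

(iv) The constants in Theorem \ref{thm:main} depend on $V$. They come from a compactness argument and are not explicit.
\end{remark}

\subsection{The idea of proof}
The proof in \cite{HY25} expands the resolvent at the thresholds, and each further term costs more decay of $V$. We use no expansion.

\subsubsection{A uniform limiting absorption principle}
We show that, apart from eigenfunctions, outgoing solutions of $(H-\lambda)u=f$ obey the same $\ell^1\to\ell^\infty$ bound as in the free case, uniformly up to both thresholds (Theorem \ref{thm:lap}). Away from $0$ this is a quantitative form of Agmon's argument \cite{Agm75}. Embedded eigenvalues are moved away by adding a multiple of their eigenprojection, a device used in \cite{AHS89}.

\subsubsection{The threshold $0$}
We argue by contradiction and rescale. In the limit, $V$ becomes a boundary condition at the origin for $(-d^2/dx^2)^m$. Whatever the resonance type, this condition is self-adjoint and invariant under dilations, so it supports no positive eigenvalue. That fact gives the contradiction. For second order operators, convergence to scale-invariant point interactions under a first moment condition is due to Golovaty and Hryniv \cite{GH11}, and comparison with zero-energy solutions under that condition goes back at least to Klaus \cite{Kla88}.

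\subsubsection{Oscillatory integrals}
We apply the uniform bound to the difference of two scattering solutions. This shows that their amplitudes have bounded variation on each dyadic interval of momenta. The van der Corput bounds for these intervals are summable, so no limit of the amplitudes at a threshold is needed.

\subsection{Organization of the paper}
Section \ref{sec:lap} contains the limiting absorption principle and the eigenfunction expansion. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. The low-energy estimate used in these two sections is proved independently in Section \ref{sec:zero}. Section \ref{sec:opt} proves Theorems \ref{thm:counter} and \ref{thm:majorant}.

Throughout, $\chi\in C_c^\infty(\R)$ is a real cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and $\chi_\ep(n)=\chi(\ep n)$. We put $(Du)(n)=u(n+1)-u(n)$, so that $(H_0u)(n)=(-1)^m(D^{2m}u)(n-m)$. We let $H$ act on arbitrary sequences. A solution of $Hu=\lambda u$ is determined by $2m$ consecutive values.

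\section{Limiting absorption principle}\label{sec:lap}

\subsection{Free resolvent}
The symbol of $H_0$ is $\omega(\theta)=(2-2\cos\theta)^m$. We write energies as $\omega(k)$ with $0<k\le\pi$, and put
$$\gamma=\gamma(k)=\omega'(k)\asymp k^{2m-2}\sin k.$$
Let $\theta_0=k$. For $1\le j\le m-1$, let $\theta_j=\theta_j(k)$ be the solution of
$$2-2\cos\theta=e^{2\pi ij/m}(2-2\cos k),\qquad\Im\theta>0,\quad|\Re\theta|<\pi.$$
These functions are smooth on $(0,\pi]$, and $\theta_j/k\to\zeta_j:=e^{\pi ij/m}$ as $k\to0$. Hence
$$\Im\theta_j\asymp|\theta_j|\asymp k,\qquad|\omega'(\theta_j)|\asymp k^{2m-1}\qquad(1\le j\le m-1).$$
The solutions of $H_0u=\omega(k)u$ are spanned by $e^{\pm i\theta_jn}$, $0\le j\le m-1$. At $k=\pi$, the pair $e^{\pm ikn}$ is replaced by $(-1)^n$ and $(-1)^nn$.

By the residue theorem, $R_0(z)=(H_0-z)^{-1}$ is convolution with $i\sum e^{i\theta|n|}/\omega'(\theta)$, summed over the $m$ roots of $\omega(\theta)=z$ with $\Im\theta>0$ (modulo $2\pi$). As $z\to\omega(k)+i0$ with $k<\pi$, this kernel tends boundedly to
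\begin{equation}\label{eq:G}
G_k(n)=\frac i\gamma e^{ik|n|}+\Gev_k(n),\qquad\Gev_k(n)=\sum_{j=1}^{m-1}\frac{ie^{i\theta_j|n|}}{\omega'(\theta_j)}.
\end{equation}
By dominated convergence, $R_0(z)$ extends continuously from $\Im z>0$ to $(0,\Lambda)$ as a Hilbert--Schmidt operator from $\ell^{2,1}$ to $\ell^{2,-1}$. The kernel $\Gev_k$ is real, because $\theta_{m-j}=-\overline{\theta_j}$, and
$$|\Gev_k(n)|\lesssim k^{1-2m}e^{-ck|n|}.$$
We also use the fundamental solution
$$K_k(n)=G_k(n)-\frac i\gamma e^{ikn}=\Gev_k(n)+\frac{2\sin kn}{\gamma}\one_{n<0},$$
which extends continuously to $k=\pi$. For each $k_0>0$ we have
\begin{equation}\label{eq:K}
|K_k(n)|\lesssim\gamma^{-1}\quad(0<k<\pi),\qquad|K_k(n)|\lesssim e^{-c|n|}+|n|\one_{n<0}\quad(k_0\le k\le\pi).
\end{equation}
Formulas involving $K_k$ will be used for $n\ge0$. Their mirror images hold for $n\le0$.

Let $0<k<\pi$. We call $u\in\ell^\infty$ \emph{$k$-outgoing} if $(H_0-\omega(k))u\in\ell^1$ and there are amplitudes $c_\pm$ with $u(n)-c_\pm e^{ik|n|}\to0$ as $n\to\pm\infty$.

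\begin{lemma}\label{lem:out}
If $g\in\ell^1$, then $G_k*g$ is $k$-outgoing. Conversely, let $u$ be $k$-outgoing and $g=(H_0-\omega(k))u$. Then
\begin{equation}\label{eq:rep}
u=G_k*g=c_+e^{ikn}+K_k*g,\qquad c_\pm=\frac i\gamma\sum_le^{\mp ikl}g(l).
\end{equation}
If $V\in\ell^1$ is real and $f=(H-\omega(k))u$, then
\begin{equation}\label{eq:flux}
\gamma\,(|c_+|^2+|c_-|^2)\le2\|f\|_1\|u\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:G}, $G_k*g$ is outgoing with the amplitudes in \eqref{eq:rep}. For the converse, $u-G_k*g$ is a bounded free solution, so it equals $ae^{ikn}+be^{-ikn}$. The outgoing condition gives $b=0$ at $+\infty$ and $a=0$ at $-\infty$. Finally, $G_k$ is even and $\Im G_k(n)=\gamma^{-1}\cos kn$. Since $g=f-Vu$,
$$\Im\sum\bar fu=\Im\sum\bar gu=\frac\gamma2(|c_+|^2+|c_-|^2).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:ev}
Let $0<k<\pi$, $u\in\ell^\infty$ and $g=(H_0-\omega(k))u$. The numbers
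$$b_j^\pm=\frac i{\omega'(\theta_j)}\sum_le^{\mp i\theta_jl}\chi_k(l)g(l),\qquad1\le j\le m-1,$$
satisfy $|b_j^\pm|\lesssim\|u\|_\infty$, uniformly in $k$.
\end{lemma}

\begin{proof}
Sum by parts to move $H_0-\omega(k)$ onto $e^{\mp i\theta_jl}\chi_k(l)$. This is a function of $kl$ with uniformly bounded $C^{2m}$ norm. The result is therefore $O(k^{2m})$ and is supported on $O(1/k)$ sites.
\end{proof}

\subsection{Perturbed case}
The first lemma needs only one moment of $V$. Put $\tau(N)=\sum_{|l|\ge N}\la l\ra|V(l)|$.

\begin{lemma}\label{lem:decay}
Suppose that $\tau(0)<\infty$, and let $0<k_0\le k\le\pi$. If $Hu=\omega(k)u$ and $u(n)\to0$ as $|n|\to\infty$, then for every $A>0$
$$|u(n)|\le C_A\la n\ra^{-A}\|u\|_\infty.$$
Here $C_A$ depends only on $A$, $m$, $k_0$ and a majorant of $\tau$ that tends to zero. The eigenvalues of $H$ in $[\omega(k_0),\Lambda]$ have finite total multiplicity.
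\end{lemma}

\begin{proof}
By \eqref{eq:K}, $u+K_k*(Vu)$ is a free solution of at most linear growth that tends to $0$ at $+\infty$. So it vanishes. With $M(N)=\sup_{|n|\ge N}|u(n)|$, this identity and its mirror image give
$$M(2N)\le Ce^{-cN}\|u\|_\infty+C\tau(N)M(N).$$
Choose $N_A$ with $C\tau(N_A)\le2^{-A-1}$. Then $y_i=2^{iA}M(2^iN_A)$ satisfies $y_{i+1}\le C_A'\|u\|_\infty+y_i/2$, which proves the bound. The $\ell^2$-normalized eigenfunctions in question thus form a precompact set, so an orthonormal family of them is finite.
\end{proof}

From here until the end of Section \ref{sec:zero} we assume \eqref{eq:V}. The next proposition is proved in Section \ref{sec:zero}.

\begin{proposition}\label{prop:low}
Zero is not an eigenvalue of $H$. There is $k_0>0$ such that, for $0<k\le k_0$, every $k$-outgoing $u$ satisfies
$$\|u\|_\infty\lesssim k^{1-2m}\|(H-\omega(k))u\|_1.$$
\end{proposition}

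An eigenfunction is outgoing with $c_\pm=0$, so $H$ has no eigenvalue in $[0,\omega(k_0)]$. By Lemma \ref{lem:decay}, the projection $\Pi$ onto all eigenfunctions with eigenvalues in $[0,\Lambda]$ has finite rank and a rapidly decreasing kernel. In particular, $\Pi$ acts on sequences of polynomial growth.

\begin{theorem}\label{thm:lap}
Uniformly in $0<k<\pi$, every $k$-outgoing $u$ satisfies
$$\|u\|_\infty\lesssim\gamma(k)^{-1}\|(H-\omega(k))u\|_1+\|\Pi u\|_\infty.$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:low}, we may assume $k\ge k_0$. If the bound fails, there are $k_\nu\to k\in[k_0,\pi]$ and $k_\nu$-outgoing $u_\nu$ such that, with $f_\nu=(H-\omega(k_\nu))u_\nu$,
$$\|u_\nu\|_\infty=1,\qquad\|f_\nu\|_1/\gamma(k_\nu)\to0,\qquad\|\Pi u_\nu\|_\infty\to0.$$
By \eqref{eq:flux}, the amplitudes of $u_\nu$ tend to zero. Apply \eqref{eq:rep} with $g=f_\nu-Vu_\nu$. Using the first bound of \eqref{eq:K} for $f_\nu$ and the second for $Vu_\nu$, we get
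$$|u_\nu(n)|\le o(1)+C\sum_le^{-c|n-l|}|V(l)|+C\tau(|n|),$$
where the $o(1)$ is uniform in $n$. The last two terms tend to zero as $|n|\to\infty$. So a subsequence converges uniformly to some $u$ with $\|u\|_\infty=1$, $Hu=\omega(k)u$ and $u(n)\to0$. By Lemma \ref{lem:decay}, $u$ is an eigenfunction. Then $u=\Pi u=\lim\Pi u_\nu=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:expansion}
The operator $H$ has no singular continuous spectrum. For $0<k<\pi$ and $\sigma=\pm1$ there is a bounded sequence $\psi_k^\sigma$ such that
$$H\psi_k^\sigma=\omega(k)\psi_k^\sigma,\qquad\Pi\psi_k^\sigma=0,\qquad\psi_k^\sigma-e^{i\sigma kn}\text{ is $k$-outgoing},$$
and, for every continuous function $F$ on $[0,\Lambda]$,
\begin{equation}\label{eq:kernel}
(F(H)P_{ac})(n,l)=\frac1{2\pi}\sum_{\sigma=\pm1}\int_0^\pi F(\omega(k))\,\psi_k^\sigma(n)\overline{\psi_k^\sigma(l)}\,dk.
\end{equation}
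\end{proposition}

\begin{proof}
Let $W=V+(\Lambda+1)\Pi$ and $\widetilde H=H_0+W$. Since $W:\ell^{2,-1}\to\ell^{2,1}\subset\ell^1$ is bounded, $G_kW$ is compact on $\ell^{2,-1}$.

Suppose that $u$ is bounded and $\widetilde Hu=\omega(k)u$. Pairing with an eigenfunction $e$ of $H$ with eigenvalue $\mu\in[0,\Lambda]$ gives $(\mu+\Lambda+1-\omega(k))\la u,e\ra=0$. Hence
\begin{equation}\label{eq:shift}
\Pi u=0,\qquad Hu=\omega(k)u.
\end{equation}
If $u+G_kWu=0$ in $\ell^{2,-1}$, then $u$ is outgoing and \eqref{eq:shift} holds, so $u=0$ by Theorem \ref{thm:lap}. By the Fredholm alternative, $I+G_kW$ is invertible.

Thus $\widetilde R(z)=(\widetilde H-z)^{-1}=(I+R_0(z)W)^{-1}R_0(z)$ has continuous boundary values on $(0,\Lambda)$, and $\widetilde H$ is purely absolutely continuous there. Now $\widetilde H=H$ on $\ker\Pi$, and $\widetilde H>\Lambda$ on the range of $\Pi$. The spectrum of $H$ outside $[0,\Lambda]$ is discrete. So $H$ has no singular continuous spectrum, and $F(H)P_{ac}=F(\widetilde H)\one_{(0,\Lambda)}(\widetilde H)$.

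Define $\psi_k^\sigma=(I+G_kW)^{-1}e^{i\sigma kn}$. Its properties follow from Lemma \ref{lem:out} and \eqref{eq:shift}. We have
$$\widetilde R(z)-\widetilde R(\bar z)=(I+R_0(z)W)^{-1}\big(R_0(z)-R_0(\bar z)\big)(I+WR_0(\bar z))^{-1},$$
and $(G_k-\overline{G_k})(n)=i\gamma^{-1}(e^{ikn}+e^{-ikn})$. Stone's formula, with $d\lambda=\gamma\,dk$, now gives \eqref{eq:kernel}.
\end{proof}

\begin{remark}\label{rem:stable}\rm
Section \ref{sec:opt} needs two facts about the set $\cK$ of real potentials with $|V(n)|\le C_1\la n\ra^{-2m}$, where $C_1$ is fixed. Lemma \ref{lem:decay} holds uniformly on $\cK$.

(i) For compact $J\subset(0,\Lambda)$, having no eigenvalue in $J$ is an open condition on $\cK$ in the $\ell^\infty$ norm. Indeed, if $V_\nu\to V$ and each $H_0+V_\nu$ has an eigenvalue in $J$, then the normalized eigenfunctions have a subsequence converging in $\ell^2$.

(ii) If $V\in\cK$ and $H$ has no eigenvalue in $(0,\Lambda)$, then $H$ is purely absolutely continuous there. Indeed, a solution of $u+G_kVu=0$ has $c_\pm=0$ by \eqref{eq:flux}, so it lies in $\ell^2$ by Lemma \ref{lem:decay} and vanishes. The preceding proof then applies with $W=V$.
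\end{remark}

\section{Proof of the main Theorem \ref{thm:main}}\label{sec:main}

\subsection{Estimates of the scattering solutions}
Cover $(0,\pi)$ by the intervals
$$I=[\ep,2\ep]\quad\text{and}\quad I=[\pi-2\ep,\pi-\ep],\qquad\ep=2^{-j}\pi,\quad j\ge2.$$
Put $\gamma_I=\ep^{2m-1}$ in the first case and $\gamma_I=\ep$ in the second. For $k\in I$,
\begin{equation}\label{eq:symbol}
k\ge\ep,\qquad\gamma(k)\asymp\gamma_I\ge\ep^{2m-1},\qquad\ep^q|\omega^{(q)}(k)|\lesssim\ep\gamma_I\quad(1\le q\le2m).
\end{equation}
Let $\eta_\pm(n)=(1-\chi_\ep(n))\one_{\pm n>0}$. All constants in this subsection are independent of $I$.

\begin{lemma}\label{lem:cut}
For $k\in I$ and $\sigma=\pm1$, the sequence $f_k=(H-\omega(k))(\eta_\pm e^{i\sigma kn})$ satisfies
$$\|f_k\|_1+\ep\|\partial_kf_k\|_1\lesssim\gamma_I.$$
\end{lemma}

\begin{proof}
The term containing $V$ contributes at most
$$\sum_{|n|\ge1/\ep}(1+\ep|n|)|V(n)|\lesssim\ep^{2m-1}\le\gamma_I.$$
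For the other term, write $\omega(\theta)=\sum_{|p|\le m}h_pe^{ip\theta}$ and $\eta_\pm(n)=\beta(\ep n)$ with $\beta$ smooth. By Taylor's formula, that term equals
\begin{align*}
&e^{i\sigma kn}\sum_ph_pe^{i\sigma kp}\big(\eta_\pm(n+p)-\eta_\pm(n)\big)\\
&\qquad=e^{i\sigma kn}\Big(\sum_{q=1}^{2m-1}\frac{(-i\ep)^q}{q!}\beta^{(q)}(\ep n)\,\omega^{(q)}(\sigma k)+O(\ep^{2m})\Big).
\end{align*}
It is supported in $|n|\lesssim1/\ep$, and the $k$-derivative of the remainder is also $O(\ep^{2m})$. The claim follows from \eqref{eq:symbol}.
\end{proof}

Fix $\sigma$ and write $\psi_k=\psi_k^\sigma$. Let $c(k)=(c_+(k),c_-(k))$ be the amplitudes of $\psi_k-e^{i\sigma kn}$. For $c\in\C^2$ put
$$\Psi_k[c]=(\eta_++\eta_-)e^{i\sigma kn}+c_+\eta_+e^{ikn}+c_-\eta_-e^{-ikn},$$
and define $r_k$ by
\begin{equation}\label{eq:structure}
\psi_k=\Psi_k[c(k)]+r_k.
\end{equation}

\begin{proposition}\label{prop:amp}
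For $k,k'\in I$,
$$|c(k)|+\|r_k\|_\infty\lesssim1,\qquad|c(k)-c(k')|+\|r_k-r_{k'}\|_\infty\lesssim|k-k'|/\ep.$$
\end{proposition}

\begin{proof}
\textbf{Step 1: boundedness.} The sequence $u=\psi_k-\Psi_k[0]$ is outgoing, and $\Pi u=-\Pi\Psi_k[0]$ is uniformly bounded. By Lemma \ref{lem:cut}, $\|(H-\omega(k))u\|_1\lesssim\gamma_I$. Theorem \ref{thm:lap} gives $\|u\|_\infty\lesssim1$. This bounds $\psi_k$, $c(k)$ and $r_k$.

\textbf{Step 2: $\|r_k\|_1\lesssim1/\ep$.} The sites $|n|\le2/\ep$ contribute $O(1/\ep)$. Let $n>2/\ep\ge2/k$ and $g=(H_0-\omega(k))\psi_k=-V\psi_k$. By \eqref{eq:rep},
$$r_k(n)=\frac2\gamma\sum_{l>n}\sin(k(n-l))g(l)+\sum_{j=1}^{m-1}b_j^+e^{i\theta_jn}+\big(\Gev_k*((1-\chi_k)g)\big)(n),$$
where $|b_j^+|\lesssim1$ by Lemma \ref{lem:ev}. Summed over $n>2/\ep$, the three terms contribute at most constant multiples of
$$\gamma_I^{-1}\sum_{l>2/\ep}l|V(l)|,\qquad k^{-1},\qquad k^{-2m}\sum_{|l|\ge1/k}|V(l)|.$$
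Each is $O(1/\ep)$ by \eqref{eq:V} and \eqref{eq:symbol}. Negative $n$ are treated in the same way.

\textbf{Step 3: differences.} Put $c'=c(k')$ and
$$u=\psi_k-\Psi_k[c']-r_{k'}=r_k-r_{k'}+\sum_\pm(c_\pm(k)-c'_\pm)\eta_\pm e^{ik|n|}.$$
The equations for $\psi_k$ and $\psi_{k'}$ give
\begin{align*}
(H-\omega(k))u&=(H-\omega(k'))\Psi_{k'}[c']-(H-\omega(k))\Psi_k[c']+(\omega(k)-\omega(k'))r_{k'},\\
\Pi u&=\Pi\big(\Psi_{k'}[c']-\Psi_k[c']\big).
\end{align*}
By Lemma \ref{lem:cut} and Step 2, the first expression has $\ell^1$ norm $O(\gamma_I|k-k'|/\ep)$. The second is $O(|k-k'|)$, because the kernel of $\Pi$ decreases rapidly. Since $r_k,r_{k'}\in\ell^1$, the sequence $u$ is $k$-outgoing with amplitudes $c(k)-c'$. Theorem \ref{thm:lap} gives $\|u\|_\infty\lesssim|k-k'|/\ep$. Letting $n\to\pm\infty$ bounds $c(k)-c'$, and the bound for $r_k-r_{k'}$ follows.
\end{proof}

\subsection{The decay estimates}
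The spectral assertions of Theorem \ref{thm:main} were proved in Section \ref{sec:lap}. The three operators have $\ell^2$ norm at most one, so we may assume $|t|\ge2$.

By \eqref{eq:structure} and Proposition \ref{prop:amp}, on each $I$ the product $\psi_k^\sigma(n)\overline{\psi_k^\sigma(l)}$ is a sum of at most nine terms $a(k)e^{isk}$. Here $s\in\Z$, and $\sup_I|a|+\int_I|a'|\lesssim1$ uniformly in $I$, $n$ and $l$. We use the van der Corput lemma \cite[pp.~332--334]{Ste93}: if $\Theta$ is real and smooth, $q\ge2$ and $|\Theta^{(q)}|\ge\mu$ on $I$, then
$$\Big|\int_Ie^{-it\Theta(k)+isk}a(k)\,dk\Big|\le C_q(|t|\mu)^{-1/q}\Big(\sup_I|a|+\int_I|a'|\Big).$$
Take $\Theta(k)=(2\sin\frac k2)^p$ with an integer $p\ge2$. Then
$$\Theta''(k)=p\,2^{p-2}\big(\sin\tfrac k2\big)^{p-2}\big(p-1-p\sin^2\tfrac k2\big).$$
Thus $\Theta''\asymp k^{p-2}$ near $0$, and $\Theta''$ has exactly one zero in $(0,\pi]$, which is simple and lies in $(0,\pi)$. The intervals near $0$ contribute at most
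$$C\sum_\ep\min\big(\ep,|t|^{-1/2}\ep^{1-p/2}\big)\lesssim\begin{cases}|t|^{-1/p},&p>2,\\|t|^{-1/2}\log|t|,&p=2.\end{cases}$$
The intervals near $\pi$ contribute $O\big(\sum_\ep\min(\ep,|t|^{-1/2})\big)=O(|t|^{-1/2}\log|t|)$. The finitely many remaining intervals split into pieces on which $\Theta''$ or $\Theta'''$ is bounded away from zero, and they contribute $O(|t|^{-1/3})$.

The total is $O(|t|^{-1/\max(p,3)})$. By \eqref{eq:kernel}, the choice $p=2m$ proves \eqref{eq:exp} and the choice $p=m$ proves \eqref{eq:cos}. For \eqref{eq:sin}, the uniform bound on $\psi_k^\sigma$ is enough, since
$$\int_0^\pi\min\big(1,|t|^{-1}k^{-m}\big)\,dk\lesssim|t|^{-1/m}.$$

\subsection{Sharpness of the rates}
We claim that, for every continuous $F$ on $\R$,
\begin{equation}\label{eq:lower}
\|F(H)P_{ac}\|_{1\to\infty}\ge\|F(H_0)\|_{1\to\infty}.
\end{equation}
As $N\to\infty$, the operators $H_0+V(\cdot+N)$ converge strongly to $H_0$. So $F(H)(n+N,l+N)\to F(H_0)(n,l)$. Likewise, the spectral measure of $\delta_N$ for $H$ converges weakly to that of $\delta_0$ for $H_0$, which gives no mass to the closed set $\R\setminus(0,\Lambda)$. Together with $\Pi\delta_N\to0$, this shows $(1-P_{ac})\delta_N\to0$ in $\ell^2$, and \eqref{eq:lower} follows.

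It remains to consider $V=0$ and $t\to+\infty$. For $p\ge3$, stationary phase gives
$$t^{1/p}\int_0^\pi e^{-it\Theta(k)}\,dk\to\Gamma(1+1/p)e^{-i\pi/(2p)}.$$
Applied to the diagonal entries, this proves the lower bound in \eqref{eq:exp}, and in \eqref{eq:cos} for $m\ge3$. For $m=2$, the kernel of $\cos(t\Delta)$ at $(n,0)$ is $J_n(2t)\cos(2t-n\pi/2)$. One has $J_n(2t)\sim ct^{-1/3}$ with $c>0$ for $n=2t+O(1)$ \cite[Chapter 8]{Wat44}, and for one of any two consecutive $n$ the cosine has modulus at least $2^{-1/2}$. Finally, by dominated convergence, $t^{1/m}$ times the diagonal entry of the free sine operator tends to $\pi^{-1}\int_0^\infty x^{-m}\sin(x^m)\,dx>0$. This completes the proof of Theorem \ref{thm:main}, given Proposition \ref{prop:low}.\qed

\section{Proof of the low-energy Proposition \ref{prop:low}}\label{sec:zero}

\subsection{Solutions at zero energy}
The first lemma is a standard result of Levinson type. We include a proof.

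\begin{lemma}\label{lem:lev}
If $\sum_{n>0}n^{2m-1}|V(n)|<\infty$, then the solutions of $H\phi=0$ have a real basis $\phi_0^+,\dots,\phi_{2m-1}^+$ with
$$D^j(\phi_d^+-n^d)=o(n^{d-j})\quad\text{as }n\to+\infty,\qquad0\le j\le2m-1.$$
The analogous statement holds at $-\infty$.
\end{lemma}

\begin{proof}
On $[N_0,\infty)$, the operators $S_0h(n)=\sum_{N_0\le l<n}h(l)$ and $S_\infty h(n)=-\sum_{l\ge n}h(l)$ are right inverses of $D$. We solve
$$\phi=n^d+S_0^dS_\infty^{2m-d}h,\qquad h(n)=(-1)^{m+1}(V\phi)(n+m),$$
in the norm $\|\phi\|=\sup_{n\ge N_0}n^{-d}|\phi(n)|$. Put $\tau_1(n)=\sum_{l\ge n}l^{2m-1}|V(l)|$. For $1\le r\le2m-d$,
$$|S_\infty^rh(n)|\le\sum_{l\ge n}l^{r-1}|h(l)|\le n^{r+d-2m}\tau_1(n)\|\phi\|.$$
So the equation is a contraction for large $N_0$. The same bound gives the asymptotics for $j\ge d$, and applying $S_0$ repeatedly gives them for $j<d$. The fixed point solves $H\phi=0$ for $n\ge N_0+m$ and extends to $\Z$ by the recurrence. The growth rates are distinct, so the $2m$ solutions are independent.
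\end{proof}

Consequently, every solution $\phi\ne0$ has a \emph{degree} $d\in\{0,\dots,2m-1\}$ and a \emph{profile}
$$\Phi(x)=a_\pm x^d\quad(\pm x>0),\qquad(a_+,a_-)\ne(0,0),$$
such that
\begin{equation}\label{eq:profile}
D^j\phi(n)=\Phi^{(j)}(n)+o(|n|^{d-j})\quad\text{as }|n|\to\infty,\qquad0\le j\le2m-1.
\end{equation}
In particular, $0$ is not an eigenvalue.

Let $F_d$ be the space of solutions that are $O(\la n\ra^d)$, with $F_{-1}=\{0\}$. The map $\phi\mapsto(a_+,a_-)$ is injective on $F_d/F_{d-1}$. Choose a real basis $\phi_1,\dots,\phi_{2m}$ of the solution space adapted to this filtration, with degrees $d_i$. The profiles $\Phi_1,\dots,\Phi_{2m}$ are then linearly independent. Let $\cL$ be their complex span. It is invariant under complex conjugation and under the dilations $x\mapsto sx$, $s>0$.

\begin{lemma}\label{lem:inner}
For all large $L$ and every sequence $u$,
$$\max_{|n|\le L}|u(n)|\lesssim\max_{L/2\le|n|\le L}|u(n)|+L^{2m-1}\sum_{|l|\le L}|Hu(l)|.$$
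\end{lemma}

\begin{proof}
Let $\phi$ be the solution of $H\phi=0$ that agrees with $u$ on $\{1-m,\dots,m\}$. Put $v=u-\phi$ and $f=Hu$. Solving the recurrence gives
\begin{equation}\label{eq:cauchy}
v(n)=(-1)^m\sum_{l=1}^{n-m}\binom{n-l+m-1}{2m-1}(H_0v)(l),\qquad n\ge1.
\end{equation}
Since $H_0v=f-Vv$, the quantity $y(n)=n^{1-2m}|v(n)|$ satisfies
$$y(n)\lesssim\sum_{1\le l<n}|f(l)|+\sum_{1\le l<n}l^{2m-1}|V(l)|\,y(l).$$
The same argument applies on the left. By Gronwall's inequality and \eqref{eq:V},
$$\max_{|n|\le L}|v(n)|\lesssim L^{2m-1}\sum_{|l|\le L}|f(l)|.$$
It remains to prove the lemma for $\phi$. Write $\phi=\sum\alpha_iL^{-d_i}\phi_i$, so that $\max_{|n|\le L}|\phi|\lesssim\sum|\alpha_i|$. On $L/2\le|n|\le L$, we have $L^{-d_i}\phi_i(n)-\Phi_i(n/L)\to0$ uniformly. The $\Phi_i$ are independent on $1/2\le|x|\le1$. Hence $\sum|\alpha_i|\lesssim\max_{L/2\le|n|\le L}|\phi|$ for large $L$.
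\end{proof}

\subsection{The limiting boundary condition}
Let $\cD=(-1)^m(d/dx)^{2m}$, acting separately on the two half-lines. Let $\cP$ be the $4m$-dimensional space of functions on $\R\setminus\{0\}$ that are polynomials of degree less than $2m$ on each half-line. Then $\cL\subset\cP$.

For functions $A,B$ that are smooth up to $0$ on each half-line, define
\begin{equation}\label{eq:Omega}
\begin{split}
\Omega(A,B)&=\int_{\R\setminus\{0\}}\big(A\,\cD(\chi B)-\chi B\,\cD A\big)\,dx\\
&=(-1)^{m+1}\sum_{j=0}^{2m-1}(-1)^j\Big[A^{(j)}B^{(2m-1-j)}\Big]_{0-}^{0+}.
\end{split}
\end{equation}
This bilinear form depends only on the one-sided Taylor polynomials $TA,TB\in\cP$, and it is nondegenerate on $\cP$. If $A$, $B$ and their derivatives decay exponentially, the cutoff can be omitted.

For a solution $\phi$ with degree $d$ and profile $\Phi$, put $h_k=k^d\chi_k\phi$. Then $|h_k|\lesssim1$. As $k\to0$, for every fixed $r>0$,
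\begin{equation}\label{eq:test}
\sup_{|n|\ge r/k}|h_k(n)-(\chi\Phi)(kn)|\to0,\qquad\sup_{n\ne0}|k^{-2m}Hh_k(n)-\cD(\chi\Phi)(kn)|\to0.
\end{equation}
The first limit is immediate. For the second, $H(\chi_k\phi)=[H_0,\chi_k]\phi$ is supported in $1/k-m\le|n|\le2/k+m$. By the discrete Leibniz rule, $(-1)^m$ times this commutator equals
\begin{multline*}
\sum_{j=0}^{2m-1}\binom{2m}j(D^{2m-j}\chi_k)(n-m+j)\,(D^j\phi)(n-m)\\
+\big(\chi_k(n+m)-\chi_k(n)\big)(D^{2m}\phi)(n-m).
\end{multline*}
The last term is $o(k^{2m-d})$, because $(D^{2m}\phi)(n-m)=\pm(V\phi)(n)$ and $V(n)=o(|n|^{1-2m})$. Inserting \eqref{eq:profile} in the sum proves \eqref{eq:test}.

\begin{lemma}\label{lem:lag}
{\rm(i)} $\cL$ equals its own $\Omega$-orthogonal complement in $\cP$.

{\rm(ii)} Let $U(x)=\sum_{j=1}^{m-1}b_j^\pm e^{i\zeta_j|x|}$ for $\pm x>0$. If $\Omega(U,\Phi)=0$ for all $\Phi\in\cL$, then $U=0$.
\end{lemma}

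\begin{proof}
(i) Form $h_k$ from $\phi_j$. Since $h_k$ has finite support, $\sum\phi_iHh_k=\sum h_kH\phi_i=0$. Multiply by $k^{d_i+1-2m}$ and use \eqref{eq:test}. The Riemann sums converge to $\int\Phi_i\,\cD(\chi\Phi_j)=\Omega(\Phi_i,\Phi_j)$, which therefore vanishes. Since $\dim\cL=2m=\frac12\dim\cP$, (i) follows.

(ii) By (i), $TU\in\cL$. Put $U_s(x)=\overline{U(sx)}$. The invariance of $\cL$ gives $TU_s\in\cL$, so $\Omega(U,U_s)=0$. Both functions decay exponentially, with $\cD U=U$ and $\cD U_s=s^{2m}U_s$. Hence
$$0=\Omega(U,U_s)=(s^{2m}-1)\int U(x)\overline{U(sx)}\,dx.$$
Divide by $s^{2m}-1$ and let $s\to1$ to obtain $\int|U|^2=0$.
\end{proof}

\subsection{The compactness argument}
Suppose that the estimate in Proposition \ref{prop:low} fails. Then there are a sequence $k\to0$ and $k$-outgoing sequences $u=u_k$ such that
$$\|u\|_\infty=1,\qquad f:=(H-\omega(k))u,\qquad\|f\|_1=o(k^{2m-1}).$$
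All limits below are taken along this sequence. Put $g=f-Vu$. By \eqref{eq:V}, for each fixed $r\in(0,1]$,
\begin{equation}\label{eq:tail}
\sum_{|l|\ge r/k}|g(l)|=o(k^{2m-1}).
\end{equation}

\textbf{Step 1: the exterior limit.} By \eqref{eq:flux}, the amplitudes $c_\pm$ tend to zero. Use \eqref{eq:rep} for $n\ge r/k$. By \eqref{eq:K} and \eqref{eq:tail}, the part of $g$ in $|l|\ge r/k$ contributes $o(1)$. The rest contributes
$$\sum_{j=1}^{m-1}\frac{ie^{i\theta_jn}}{\omega'(\theta_j)}\sum_{|l|<r/k}e^{-i\theta_jl}g(l)=\sum_{j=1}^{m-1}b_j^+e^{i\theta_jn}+o(1),$$
again by \eqref{eq:tail}. Here the $b_j^+$ are the bounded coefficients of Lemma \ref{lem:ev}, which do not depend on $r$. The same holds on the left. Pass to a subsequence on which all the $b_j^\pm$ converge. We obtain a function $U$ of the form in Lemma \ref{lem:lag}(ii) such that
\begin{equation}\label{eq:ext}
\sup_{|n|\ge r/k}|u(n)-U(kn)|\to0\qquad\text{for every }r>0.
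\end{equation}

\textbf{Step 2: the limit vanishes.} Form $h_k$ from $\phi_i$. Summation by parts gives
$$k^{1-2m}\sum_nu\,(H-\omega(k))h_k=k^{1-2m}\sum_nfh_k\to0.$$
We have $\omega(k)/k^{2m}\to1$. On the left, the sites $|n|<r/k$ contribute $O(r)$, since $u$ and $h_k$ are bounded and $Hh_k=0$ there for $r<1/2$. Use \eqref{eq:test} and \eqref{eq:ext} on the other sites, and then let $r\to0$. This gives
$$0=\int U\big(\cD(\chi\Phi_i)-\chi\Phi_i\big)\,dx=\Omega(U,\Phi_i).$$
By Lemma \ref{lem:lag}(ii), $U=0$.

\textbf{Step 3: the interior.} Apply Lemma \ref{lem:inner} with $L=r/k$ and $Hu=f+\omega(k)u$. By \eqref{eq:ext} with $U=0$,
$$1=\|u\|_\infty\le o(1)+C(r/k)^{2m-1}\big(\|f\|_1+k^{2m}\cdot r/k\big)=o(1)+Cr^{2m}.$$
The constant $C$ does not depend on $r$, so this is a contradiction for small $r$. Proposition \ref{prop:low} is proved.\qed

\section{Proofs of Theorems \ref{thm:counter} and \ref{thm:majorant}}\label{sec:opt}

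The potentials are built from widely separated bumps, in the manner of Pearson \cite{Pea78}. Each bump is obtained by prescribing a solution, as in the example of von Neumann and Wigner \cite{NW29} and the examples in \cite{HY25}. For Theorem \ref{thm:counter}, a bump at distance $N$ creates an embedded eigenvalue. A tiny further perturbation turns it into a state that stays localized for longer than any power of $N$.

\subsection{Creating and removing eigenvalues}

\begin{lemma}\label{lem:glue}
There is $C_0=C_0(m)$ such that the following holds for all large integers $N$. Let either
$$\lambda=\omega(1/N),\quad g(x)=\Re e^{i\theta_1(1/N)x},\qquad\text{or}\qquad\lambda=0,\quad g(x)=(1+x/N)^d,\quad d\in\{0,1\}.$$
Let $V$ vanish on $[N/2,\infty)$, and let $u\ne0$ be a real solution of $Hu=\lambda u$. Then there are a site $n_1\in[N,2N]$, a real $B$ supported in $(N/2,3N)$ with $|B|\le C_0N^{-2m}$, and a solution $\tilde u$ of $(H+B)\tilde u=\lambda\tilde u$, such that $\tilde u(n_1)=u(n_1)\ne0$ and
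\begin{gather*}
\tilde u=u\ \text{ on }(-\infty,N/2],\qquad|\tilde u|\le C_0|u(n_1)|\ \text{ on }[N/2,3N],\\
\tilde u(n)=u(n_1)g(n-n_1)\ \text{ for }n\ge3N.
\end{gather*}
\end{lemma}

\begin{proof}
For $n\ge N/2$ we have $u(n)=U(n/N)$, where $U$ is a real function in the span of the $e^{\pm iN\theta_j(1/N)x}$, or of $1,x,\dots,x^{2m-1}$. As $N\to\infty$, these bases converge locally smoothly to linearly independent families. Hence $\|U\|_{C^{2m}[0,4]}\lesssim\max_{N\le n\le2N}|u(n)|$. Let $n_1$ attain this maximum, and normalize $u(n_1)=1$.

There is $a=a(m)\in(0,1/8)$ such that $u(n)$ and $g(n-n_1)$ are at least $1/2$ for $|n-n_1|\le2aN$. Let $\beta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-a]$ and to $1$ on $[a,\infty)$. Put
$$\tilde u(n)=u(n)+\beta\Big(\frac{n-n_1}N\Big)\big(g(n-n_1)-u(n)\big).$$
Define $B=\lambda-H_0\tilde u/\tilde u$ for $|n-n_1|\le2aN$, and $B=0$ elsewhere. On that interval $\tilde u\ge1/2$ and $|H_0\tilde u|\lesssim N^{-2m}$. Outside it the equation already holds, since $g$ is a free solution.
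\end{proof}

The generic absence of embedded eigenvalues is a familiar phenomenon \cite{AHS89}. We need the following two versions.

\begin{lemma}\label{lem:remove}
{\rm(i)} Let $S\subset\Z$ be a finite interval with at least two sites. For almost every $V\in\R^S$, $H$ has no eigenvalue in $(0,\Lambda)$ and, if $m=2$, the point $0$ is regular.

{\rm(ii)} Let $m=2$, let $V$ have finite support, and let $H\phi=0$. Suppose that $V=0$ and $\phi=1$ on $(-\infty,q+10]$. For small $s\in\R^2$ put
$$\xi_s=s_1\delta_q+s_2\delta_{q+1},\qquad E_s=-\frac{\Delta^2\xi_s}{1+\xi_s}.$$
Then $(H+E_s)(\phi+\xi_s)=0$. Given a compact $J\subset(0,16)$, the operator $H+E_s$ has no eigenvalue in $J$ for almost every sufficiently small $s$.
\end{lemma}

\begin{proof}
(i) Let $u$ be a real eigenfunction with eigenvalue $\omega(k)$. Put $g=-Vu$, and let $S'\subset S$ be its support, which is nonempty. Fix $l_0\in S'$. By Lemma \ref{lem:out} with $c_\pm=0$,
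$$u=(\Re G_k)*g,\qquad\sum_lg(l)\cos(k(l-l_0))=0.$$
So $|S'|\ge2$. Normalize $g$ to be $1$ at a second site of $S'$, and solve the last equation for $g(l_0)$. Then $V|_{S'}=-g/u$ lies in the image of a smooth map from an open subset of $(0,\pi)\times\R^{|S'|-2}$ into $\R^{S'}$. This image is a null set. Fubini's theorem and a union over $S'$ give the first claim.

Let $m=2$. The solution equal to $a+bn$ near $-\infty$ is a cubic near $+\infty$. The point $0$ is regular exactly when the linear map from $(a,b)$ to the two top coefficients of this cubic is invertible. Its determinant is a polynomial in $V$. It is nonzero at $V=\one_S$, because a solution that is linear at both ends then satisfies $\sum|\Delta\phi|^2+\sum_S|\phi|^2=0$ and so vanishes.

(ii) The equation for $\phi+\xi_s$ follows by substitution. For $m=2$ we have $\theta_1=ib$ with $b=b(k)>0$. Let $u^-$ solve $(H_0+E_s)u=\omega(k)u$ and equal $e^{bn}$ near $-\infty$. To the right of the support of $E_s$,
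\begin{equation}\label{eq:modes}
u^-(n)=Ae^{bn}+A'e^{-bn}+Ze^{ikn}+\bar Ze^{-ikn},
\end{equation}
with coefficients smooth in $(k,s)$. At $s=0$ we have $A=1$ and $Z=0$. Variation of constants gives
$$Z=-\frac i\gamma\sum_le^{-ikl}E_s(l)u^-(l)=\frac i\gamma\,\omega(k+ib)e^{(b-ik)q}\big(s_1+s_2e^{b-ik}\big)+O(|s|^2).$$
Here $\omega(k+ib)\ne0$ and $e^{b-ik}\notin\R$. So, for $\omega(k)$ near $J$ and $s$ small, $A\ne0$ and $(k,s)\mapsto(k,Z/A)\in\R\times\C$ is a local diffeomorphism.

Let $u^+$ solve $Hu=\omega(k)u$ and equal $e^{-bn}$ near $+\infty$. To the left of the support of $V$ it has the form \eqref{eq:modes}, with smooth coefficients $A_+(k)$ and $Z_+(k)$ in place of $A$ and $Z$. These do not depend on $s$. If $\omega(k)$ is an eigenvalue of $H+E_s$, then $u^-$ and $u^+$ are proportional on $[q+4,q+10]$. Hence $A_+(k)\ne0$ and $Z/A=Z_+(k)/A_+(k)$. The pairs $(k,s)$ satisfying this form a smooth one-dimensional manifold, whose projection to the $s$-plane is a null set.
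\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}\label{sub:counter}
We distinguish two cases. In case (G), $m$ is arbitrary, and for $m=2$ we make $0$ regular. In case (R), $m=2$, and we take $d=1$ for a first kind resonance and $d=0$ for a second kind resonance. Let $J_j=[1/j,\Lambda-1/j]$.

We construct finitely supported potentials $V_j$, starting from $V_0=0$. In case (R), $\phi_j$ denotes the solution of $(H_0+V_j)\phi=0$ equal to $1$ near $-\infty$. For $j\ge1$ it will be a polynomial of degree exactly $d$ near $+\infty$. At stage $j$ we choose an integer $N=N_j>N_{j-1}$, as large as needed in terms of all earlier choices, with $V_{j-1}$ supported in $(-N/2,N/2)$.

\textbf{Step 1: an embedded eigenvalue.} Let $\lambda_j=\omega(1/N)$. Apply Lemma \ref{lem:glue} to the solution of $(H_0+V_{j-1})u=\lambda_ju$ that equals $\Re e^{i\theta_1|n+N|}$ for $n\le-N$. We obtain a bump $B_j$ and an eigenfunction $u_j$ of $H_0+V_{j-1}+B_j$. Both tails of $u_j$ decay at a rate comparable to $1/N$, and each has amplitude equal to a value of $u_j$. After normalizing $\|u_j\|_2=1$, we therefore have
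\begin{equation}\label{eq:uj}
|u_j(n)|\lesssim e^{-c|n|/N},\qquad\|u_j\|_1\lesssim N.
\end{equation}

\textbf{Step 2: restoring the resonance.} In case (G), put $B_j'=0$. In case (R), we have $|\phi_{j-1}(n)|\le An^d$ for $n\ge N/2$, with $A$ independent of $N$. Let $\phi'$ be the zero-energy solution for $V_{j-1}+B_j$ that equals $1$ near $-\infty$. The difference $v=\phi'-\phi_{j-1}$ vanishes for $n\le N/2$ and satisfies $H_0v=-B_j\phi'$. By \eqref{eq:cauchy} and Gronwall's inequality,
$$|\phi'(n)|\lesssim An^d(n/N)^3,\qquad n\ge N/2.$$
Apply Lemma \ref{lem:glue} to $\phi'$ with $\lambda=0$, at the scale $N'=\lceil N\log^2N\rceil$. This gives a bump $B_j'$ and a solution that is a polynomial of degree exactly $d$ near $+\infty$. For $n\ge N/2$ this solution is $O(An^d\log^6N)$. So, for large $N$, its modulus is at most
\begin{equation}\label{eq:growth}
n^d\log^7n,\qquad n\ge N/2.
\end{equation}
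By \eqref{eq:uj}, $\|B_j'u_j\|_2\lesssim e^{-c\log^2N}$ for some $c>0$.

\textbf{Step 3: removing the eigenvalues.} Put $V_j=V_{j-1}+B_j+B_j'+E_j$, where $E_j$ is a finitely supported perturbation given by Lemma \ref{lem:remove}. In case (G) we use part (i). In case (R) we use part (ii), with $|s|\le2^{-j}$ and with $q<-j$ to the left of all earlier modifications. In both cases $H_0+V_j$ has no eigenvalue in $J_j$, and we can require
$$\sum_n\big(\la n\ra^{2m}+w(n)\big)|E_j(n)|\le2^{-j},\qquad\|E_j\|_\infty\le e^{-\log^2N}.$$
Since $w(n)=o(|n|^{2m-1})$, we can also arrange $\sum w(|B_j|+|B_j'|)\le2^{-j}$ by taking $N$ large. The bumps have disjoint supports. So all the $V_j$ lie in one set $\cK$ as in Remark \ref{rem:stable}.

Now choose $0<\kappa_j\le e^{-\log^2N}$ so that no $V\in\cK$ with $\|V-V_j\|_\infty\le\kappa_j$ has an eigenvalue in $J_j$. In case (G) with $m=2$, we also require that all nonzero zero-energy solutions for such $V$ satisfy
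\begin{equation}\label{eq:regular}
\sup_n\la n\ra^{-7/4}|\phi(n)|>j\max_{0\le n\le3}|\phi(n)|.
\end{equation}
This is possible because the left side is infinite for $V_j$, the normalized initial data form a compact set, and each $\phi(n)$ depends continuously on $V$. We make all later perturbations so small that $\|V_i-V_j\|_\infty\le\kappa_j$ for $i>j$. In case (R) with $d=1$, we also take $N_{j+1}$ so large that $|\phi_j(n)|\ge n^{3/4}$ at $n=\lfloor N_{j+1}/2\rfloor$.

\textbf{Step 4: the limit.} The potential $V=\lim V_j$ has the stated decay. The operator $H$ has no eigenvalue in $(0,\Lambda)$, so it is purely absolutely continuous there by Remark \ref{rem:stable}(ii).

In case (G) with $m=2$, \eqref{eq:regular} holds for every $j$. So no nonzero solution lies in $\ell^{2,-7/4}$, and $0$ is regular.

In case (R), $\phi=\lim\phi_j$ solves $H\phi=0$, tends to $1$ at $-\infty$, and is bounded by \eqref{eq:growth} for large $n$. Hence $\phi\in W_{d+1/2}$ and $\phi\notin\ell^2$. If $d=1$, then $\phi\notin\ell^{2,-3/4}$, so $\phi\notin W_{1/2}$. On the left half-line $V=\sum E_j$ has a finite third moment. By Lemma \ref{lem:lev} at $-\infty$, every solution in $W_{1/2}$ is a multiple of $\phi$. Thus $0$ has the prescribed type.

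Finally, by construction,
$$\ep_j:=\|(H-\lambda_j)u_j\|_2\lesssim e^{-c\log^2N_j},\qquad\lambda_j\asymp N_j^{-2m}.$$
Since $P_{ac}=\one_{(0,\Lambda)}(H)$, we have $\|(1-P_{ac})u_j\|_2\le\ep_j/\lambda_j$. Fix $M>m$. For large $j$, choose $t_j\in[N_j^M,2N_j^M]$ with $t_j\sqrt{\lambda_j}\in2\pi\Z$. Let $F(x)$ be $e^{-it_jx}$ or $\cos(t_j\sqrt x)$. Then $|F(\lambda_j)|=1$, and $|F(x)-F(\lambda_j)|\le t_j\lambda_j^{-1/2}|x-\lambda_j|$ for $x\ge0$. Therefore
$$\|F(H)P_{ac}u_j-F(\lambda_j)u_j\|_2\le\big(t_j\lambda_j^{-1/2}+\lambda_j^{-1}\big)\ep_j\to0.$$
Pairing with $u_j$ and using \eqref{eq:uj}, we get
$$\|F(H)P_{ac}\|_{1\to\infty}\ge\tfrac12\|u_j\|_1^{-2}\gtrsim N_j^{-2}\ge t_j^{-2/M}.$$
Since $M$ is arbitrary, \eqref{eq:fail} follows.\qed

\subsection{Proof of Theorem \ref{thm:majorant}}
If the series converges, then \eqref{eq:V} holds and Theorem \ref{thm:main} applies. For the converse we use the following lemma, in which $\mu_n$ is the spectral measure of $\delta_n$ for $H$.

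\begin{lemma}\label{lem:mass}
Let $m=2$, let $V$ have finite support, and let $H\phi=0$ with $\phi=1$ outside a finite set. Then, with an absolute constant $c_0>0$,
$$\limsup_{\lambda\downarrow0}\lambda^{-1/4}\mu_n((0,\lambda))\ge c_0|\phi(n)|^2.$$
\end{lemma}

\begin{proof}
Let $M$ be any number larger than the left side. The operator $H$ has finitely many negative eigenvalues, and $0$ is not an eigenvalue. So $\mu_n((-\lambda,\lambda))\le M\lambda^{1/4}$ for $\lambda\le\lambda_0$, with some $\lambda_0>0$.

For large $L$, the sequence $h=\chi_{1/L}\phi$ satisfies $\|h\|_2\le CL^{1/2}$ and $\|Hh\|_2=\|\Delta^2\chi_{1/L}\|_2\le CL^{-7/2}$, with $C$ absolute. By the Cauchy--Schwarz inequality and a dyadic decomposition in $x$,
$$|\phi(n)|^2\le\|(|H|+L^{-4})h\|_2^2\int\frac{d\mu_n(x)}{(|x|+L^{-4})^2}\le C'L^{-7}\big(ML^7+\lambda_0^{-2}\big).$$
Let $L\to\infty$.
\end{proof}

Suppose that $\sum n^3\rho(n)=\infty$. The function $\varkappa(x)=\min(1,x^4\rho(x))$ is nonincreasing, and $\sum_i\varkappa(2^i)=\infty$. We construct finitely supported $V_j$ with $|V_j(n)|\le\rho(\la n\ra)$, together with zero-energy solutions $\phi_j$ equal to $1$ outside a finite set. We start from $V_0=0$ and $\phi_0=1$. All these potentials lie in $\cK$ with $C_1=\rho(1)$.

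Fix a smooth $\beta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and a small constant $c>0$. At stage $j$, choose real numbers $a_i$ with $|a_i|\le c\varkappa(2^{i+2})$, nonzero only for finitely many very large $i$. We require that their sum is zero and that one partial sum is at least $\log j$. This is possible because the series diverges. Put
$$\varphi(n)=\exp\sum_ia_i\beta(2^{-i}n),\qquad B=-\Delta^2\varphi/\varphi.$$
For $2^i\le n<2^{i+1}$ and $c$ small enough,
$$|B(n)|\le C2^{-4i}\max_{|i'-i|\le1}|a_{i'}|\le Cc\,2^{-4i}\varkappa(2^{i+1})\le\rho(\la n\ra).$$
The support of $B$ lies far to the right of all earlier modifications. So $\varphi\phi_{j-1}$ is a zero-energy solution for $V_{j-1}+B$. It equals $1$ outside a finite set, and it is at least $j$ at some site $n_j>0$.

Add a perturbation from Lemma \ref{lem:remove}(ii), supported on new sites to the left and bounded by $\rho(\la n\ra)$. This gives $V_j$ and $\phi_j$, with no eigenvalue in $J_j$ and with $\phi_j(n_j)\ge j$. By Lemma \ref{lem:mass}, there is $\lambda_j\in(0,1)$ such that
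\begin{equation}\label{eq:mass}
\mu_{n_j}((0,\lambda_j))>\tfrac12c_0j^2\lambda_j^{1/4}.
\end{equation}
Spectral measures depend weakly continuously on $V\in\ell^\infty$, and the mass of an open set is lower semicontinuous. So \eqref{eq:mass} is an open condition. By Remark \ref{rem:stable}(i), so is the absence of eigenvalues in $J_j$. Make all later perturbations small enough to preserve both conditions in the limit $V=\lim V_j$.

Then $|V(n)|\le\rho(\la n\ra)$, the operator $H$ is purely absolutely continuous on $(0,16)$, and \eqref{eq:mass} holds for every $j$. If \eqref{eq:exp} were true, then uniformly in $n$ and $0<\lambda<1$,
\begin{align*}
\mu_n((0,\lambda))&\le e\,\big(e^{-H^2/\lambda^2}P_{ac}\big)(n,n)\\
&=\frac{e\lambda}{2\sqrt\pi}\int_\R e^{-\lambda^2t^2/4}\,(e^{-itH}P_{ac})(n,n)\,dt\lesssim\lambda^{1/4}.
\end{align*}
This contradicts \eqref{eq:mass} for large $j$.\qed

\end{document}
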